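\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\al{\alpha}\def\bb{\beta}\def\ga{\gamma}\def\Ga{\Gamma}
\def\de{\delta}\def\ep{\epsilon}\def\la{\lambda}\def\ff{\infty}
\def\tr{\operatorname{tr}}\def\Var{\operatorname{Var}}
\def\Proof{\noindent{\bf Proof }\,}
\def\qed{\hfill$\square$\bigskip}

\begin{document}

\title{Gaussian comparison and zero--one laws for\\
infinitely divisible permanental processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_{(\al)}$ be an infinitely divisible $\al$-permanental process with kernel $K$.
No symmetry or regularity of $K$ is assumed. If $\eta_1,\eta_2$ are independent
Gaussian processes with covariance $K(x,y)K(y,x)/(K(x,x)K(y,y))^{1/2}$ and
$\chi=(\eta_1^2+\eta_2^2)/2$, then for every function $a$ on the index set,
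\[
P(\chi\le a)\le P(X_{(1)}\le a)\le P(\chi\le 4a).
\]
The supremum of $X_{(\al)}$ has a sharp threshold whose location does not depend on
$\al$. In particular, when $K(x,x)=o(a(x))$, $\limsup X_{(\al)}(x)/a(x)$ is almost
surely a constant, the same for all $\al>0$.

At any point $o$ at which the kernel is continuous, the upper and lower limits of
$X_{(\al)}$ are non-random functions $\Phi_\pm$ of $X_{(\al)}(o)$. These do not
depend on $\al$, and
\[
(t^{1/2}+\bb^{1/2})^2\le\Phi_+(t)\le(t^{1/2}+(2\bb)^{1/2})^2,
\]
where $\bb$ is determined by the oscillation of $\eta_1$ at $o$. Both constants are
best possible. A non-symmetric variant of a Markov chain of Kolmogorov gives a
discontinuity that no squared Gaussian process has.
\end{abstract}

\section{Introduction}

Permanental processes extend squares of Gaussian processes to kernels that need not
be symmetric. The infinitely divisible ones are occupation fields of Markov loop
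soups \cite{FR}, and they appear in the isomorphism theorem of Eisenbaum and Kaspi
\cite{EK}. The sample path theory of Gaussian processes rests on comparison
inequalities, concentration of the supremum and zero--one laws. In this paper we
obtain results of these three kinds for infinitely divisible permanental processes.

Let $T$ be a countable set and $K=\{K(x,y),x,y\in T\}$. For finite $R\subset T$ let
$K_R$ be the restriction of $K$ to $R\times R$, $|K_R|$ its determinant and $\#R$ the
cardinality of $R$. A non-negative process $X_{(\al)}=\{X_{(\al)}(x),x\in T\}$ is
$\al$-permanental with kernel $K$ if for all such $R$,
\begin{equation}
E\exp\Big(-\sum_{x\in R}s_xX_{(\al)}(x)\Big)=|I+K_RS|^{-\al},\label{lt}
\end{equation}
where $S$ is diagonal with entries $s_x\ge0$.

We call $K$ a \emph{potential kernel} if every $K_R$ is an inverse $M$-matrix. This
means that $K_R$ is invertible, its entries are non-negative, and the off-diagonal
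entries of $K_R^{-1}$ are non-positive. In this case $X_{(\al)}$ exists for all
$\al>0$. Conversely, every infinitely divisible permanental vector with a nonsingular
kernel has a kernel of this kind \cite[Lemma 4.2]{EK}. Finite potential densities of
transient Markov processes are potential kernels \cite{MRnec}.

Throughout the paper $K$ is a potential kernel. An inequality between functions on
$T$ is meant to hold at every point, and numbers are identified with constant
functions. Set
\begin{equation}
\Ga(x,y)=\frac{K(x,y)K(y,x)}{(K(x,x)K(y,y))^{1/2}}.
\end{equation}
This is the covariance of $X_{(1)}(x)/K(x,x)^{1/2}$. Let $\eta,\eta_1,\eta_2,\ldots$
be independent mean zero Gaussian processes with covariance $\Ga$, and let
\begin{equation}
\chi_{(k)}=\frac12\sum_{i=1}^{2k}\eta_i^2 .
\end{equation}
Our first main result traps the entire distribution function of $X_{(k)}$ between two
Gaussian ones.

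\begin{theorem}\label{t1}
For all integers $k\ge1$ and all $a:T\to[0,\ff]$,
\begin{equation}
P(\chi_{(k)}\le a)\le P(X_{(k)}\le a)\le P(\chi_{(k)}\le 4a).\label{main}
\end{equation}
\end{theorem}

Since $a$ is arbitrary, (\ref{main}) applies to small ball probabilities and rates of
growth as well as to the typical size of the supremum.

Marcus and Rosen \cite{MRsuf} record a question of Eisenbaum and Kaspi, who asked for
necessary and sufficient conditions for a permanental process to be bounded or
continuous. They give sufficient conditions in \cite{MRsuf,MRsp}. In \cite{MRnec}
they give necessary conditions of Sudakov type, by a comparison with independent
gamma variables. The Gaussian comparison used in \cite[Lemma 2.2]{MRK} loses a ratio
of determinants, and so is effective for kernels that are close to symmetric.
Versions of Slepian's lemma for permanental vectors are due to Eisenbaum \cite{E} and
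Ding and Anantharam \cite{DA}. Theorem \ref{t1} settles the question of boundedness
for all potential kernels.

\begin{theorem}\label{t2}
For all $\al>0$,
\begin{equation}
\frac{\al\wedge1}{8}\,E\sup_T\eta^2\le E\sup_TX_{(\al)}
\le\lceil\al\rceil\,E\sup_T\eta^2.\label{esup}
\end{equation}
If $\eta$ is bounded almost surely, so is $X_{(\al)}$. Otherwise $X_{(\al)}$ is
unbounded almost surely.
\end{theorem}

A comparison up to a constant factor does not yield exact limits. For these we need
our second main result. It takes the place of Gaussian concentration and also removes
the dependence on $\al$.

\begin{theorem}\label{t3}
For all $\al,\al'>0$ and $0<\ep<1$ there is a $\de=\de(\al,\al',\ep)>0$ with the
following property. If $K$ is any potential kernel and $a:T\to(0,\ff)$ satisfies
$K(x,x)\le\de a(x)$ for all $x$, then
\begin{equation}
P(X_{(\al)}\le a)\ge\ep\quad\mbox{implies}\quad
P(X_{(\al')}\le(1+\ep)a)\ge1-\ep.
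\end{equation}
\end{theorem}

For example, let $m$ be a median of $\sup_TX_{(1)}$. Along any sequence of kernels
with $m<\ff$ and $\sup_xK(x,x)=o(m)$, we have $\sup_TX_{(\al)}/m\to1$ in probability
for every $\al$. In this regime the maximal occupation time of a loop soup is, to
first order, deterministic and independent of the intensity.

To state almost sure results we fix non-empty sets $T_1\supset T_2\supset\cdots$ in
$T$ and write
\[
\limsup f=\lim_{n\to\ff}\sup_{T_n}f,\qquad \liminf f=\lim_{n\to\ff}\inf_{T_n}f .
\]
This covers limits at a point and at infinity, for sequences and for separable
processes.

\begin{theorem}\label{t4}
Let $a:T\to(0,\ff)$ satisfy
\begin{equation}
\limsup\frac{K(x,x)}{a(x)}=0.\label{small}
\end{equation}
Then there is a constant $c(K,a)\in[0,\ff]$ such that for all $\al>0$,
\begin{equation}
\limsup\frac{X_{(\al)}}{a}=c(K,a)\qquad a.s.
\end{equation}
Moreover $c_\eta/4\le c(K,a)\le c_\eta$, where $c_\eta$ is the almost sure value of
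$\limsup\eta^2/(2a)$.
\end{theorem}

The next theorem shows that $c(K,a)$ is unaffected by changes in the principal minors
that are subexponential in their size.

\begin{theorem}\label{t5}
Let $K$ and $K'$ be potential kernels that satisfy (\ref{small}). If for each $\la>1$
there is a $C$ such that $|K_R|\le C\la^{\#R}|K'_R|$ for all finite $R$, then
$c(K,a)\le c(K',a)$.

In particular, let $u$ be a potential kernel that satisfies (\ref{small}), and for
which the matrices $u_R^{-1}$ have non-negative row sums. If $K(x,y)=u(x,y)+f(y)$ is
a potential kernel and $0\le f(x)\le C_0u(x,x)$, then $c(K,a)=c(u,a)$.
\end{theorem}

The condition on row sums holds for potential densities of transient Markov
processes. Theorem \ref{t5} closes two gaps in earlier work. In \cite{MRzero}, Marcus
and Rosen take $u$ to be the potential density of a symmetric L\'evy process or
diffusion killed at $0$. They take $f$ to be the potential of a finite measure $\mu$,
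so that $f(t)\le|\mu|u(t,t)$. They show in their examples that
\[
1\le\limsup_{t\downarrow0}\frac{X_{(\al)}(t)}{u(t,t)\log\log1/t}\le1+C_{u,\mu}
\qquad a.s.,
\]
with $C_{u,\mu}\le|\mu|$. By Theorem \ref{t5} the limit does not depend on $\mu$, so
it equals $1$. Similarly, for the kernel $s\wedge t+f(t)$ with $f$ positive and
concave, it is shown in \cite{MRsp} that
$\limsup_{t\to\ff}X_{(\al)}(t)/(t\log\log t)$ lies between $1$ and
$1+\lim f(t)/t$. It too equals $1$.

We now turn to discontinuities. In \cite{MRK}, the starting point of this paper,
Marcus and Rosen study a family of kernels on $\{0,1/2,1/3,\ldots\}$ related to a
Markov chain of Kolmogorov. For $2\al$ an integer they find discontinuities at $0$
whose size is an explicit function of $X_{(\al)}(0)$. The next theorem, an analogue
of the oscillation theorem of It\^o and Nisio \cite{IN}, shows that this is a general
phenomenon.

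Let $o\in T\setminus T_1$ and assume that
\begin{equation}
\limsup E(\eta(x)-\eta(o))^2=0.\label{cont}
\end{equation}
This holds when the $T_n$ are punctured neighborhoods shrinking to $o$ and $K$ is
continuous at $(o,o)$. Define the constant $\bb\in[0,\ff]$ by
\begin{equation}
\limsup\,(\eta(x)-\eta(o))=2\bb^{1/2}\qquad a.s.\label{beta}
\end{equation}

\begin{theorem}\label{t6}
Under (\ref{cont}) there are non-random non-decreasing functions
$\Phi_\pm:(0,\ff)\to[0,\ff]$ such that for all $\al>0$,
\begin{equation}
\limsup X_{(\al)}=\Phi_+(X_{(\al)}(o)),\qquad
\liminf X_{(\al)}=\Phi_-(X_{(\al)}(o))\qquad a.s.\label{prof}
\end{equation}
Furthermore, for all $t>0$,
\begin{equation}
(t^{1/2}+\bb^{1/2})^2\le\Phi_+(t)\le(t^{1/2}+(2\bb)^{1/2})^2.\label{bds}
\end{equation}
The lower bound is an equality when $K$ is symmetric.
\end{theorem}

Since $\Phi_\pm$ do not depend on $\al$, the formulas of \cite[Theorem 1.3]{MRK} hold
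for all $\al>0$. Those formulas are the same as for the square of a Gaussian
sequence. Our last theorem shows that a lack of symmetry can change them.

\begin{theorem}\label{t7}
Let $T=\{0,1/2,1/3,\ldots\}$, $0<\bb<\ff$ and $\la_j=2\bb/\log j$. Set
$V(0,\cdot)=V(\cdot,0)=1$ and
\begin{equation}
V(1/i,1/j)=1+\la_j1_{\{i\le j\}},\qquad i,j\ge2.
\end{equation}
Then $V$ is a continuous potential kernel, (\ref{beta}) holds at $o=0$ with this
$\bb$, and $\Phi_-(t)<t<\Phi_+(t)$ are the two solutions $y$ of
\begin{equation}
y-t-t\log(y/t)=2\bb.\label{gam}
\end{equation}
\end{theorem}

Here $\Phi_+(t)\to2\bb$ as $t\to0$, so the constant $2$ in (\ref{bds}) cannot be
lowered.

Section \ref{s2} contains four lemmas. The first is the determinant inequality on
which Theorem \ref{t1} depends, and its proof is postponed to Section \ref{s7}.
Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s3}, Theorem \ref{t3} in
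Section \ref{s4}, Theorems \ref{t4} and \ref{t5} in Section \ref{s5}, and Theorem
\ref{t6} in Section \ref{s6}. In Section \ref{s8} we describe the Markov chain behind
$V$ and prove Theorem \ref{t7}.

\section{Preliminaries}\label{s2}

We use the following facts about a nonsingular $M$-matrix $A=K^{-1}$; see \cite{BP}.
Its principal submatrices and Schur complements are nonsingular $M$-matrices, and the
principal minors of $A$ and $K$ are positive. If $\Delta$ is the diagonal part of
$A$, then $\Delta^{-1}(\Delta-A)$ has spectral radius less than $1$. Finally, if $A$
has non-negative row and column sums, then
\begin{equation}
K(x,y)\le K(x,x)\wedge K(y,y).\label{maxp}
\end{equation}
This is because $K(x,y)/K(y,y)$ and $K(x,y)/K(x,x)$ are hitting probabilities for the
chains generated by $-A$ and $-A^T$.

If $g,h>0$, then $g(x)K(x,y)h(y)$ is again a potential kernel. Passing to it
multiplies $X_{(\al)}$ by $gh$ and $\eta$ by $(gh)^{1/2}$. We call this
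\emph{rescaling}. Note also that the sum of independent copies of $X_{(\al)}$ and
$X_{(\al')}$ has the law of $X_{(\al+\al')}$.

\begin{lemma}\label{det}
For all finite $R\subset T$,
\begin{equation}
|K_R|\le|\Ga_R|\le4^{\#R}|K_R|.\label{deti}
\end{equation}
\end{lemma}

Suppose that $T$ is finite. For $s\in(0,\ff)^T$ let $s^R=\prod_{x\in R}s_x$. Then
\begin{equation}
D(s):=|I+KS|=\sum_{R\subset T}|K_R|s^R,\qquad |K_\emptyset|=1.\label{exp}
\end{equation}
Let $m_R$ be the measure on $[0,\ff)^T$ that is the product of the unit mass at $0$
in the coordinates in $R$ and Lebesgue measure in the others. Its Laplace transform
is $s^R/s^T$. If a random vector in $[0,\ff)^T$ has Laplace transform $\varphi$, its
distribution function has Laplace transform $\varphi(s)/s^T$.

The idea of combining (\ref{exp}) with the positivity of the $m_R$ comes from Royen's
proof of the Gaussian correlation inequality \cite{R1,R2}. Royen differentiates along
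a path of kernels. When $\al=1$ no path is needed.

\begin{lemma}\label{comp}
Let $T$ be finite, and let $Y$ and $Y'$ be random vectors in $[0,\ff)^T$ with Laplace
transforms $1/Q$ and $1/Q'$, where $Q=\sum_Rc_Rs^R$ and $Q'=\sum_Rc'_Rs^R$. If
$c_R\le c'_R$ for all $R$, then $P(Y'\le a)\le P(Y\le a)$ for all $a$.
\end{lemma}

\Proof The Laplace transform of $a\mapsto P(Y\le a)-P(Y'\le a)$ is
\[
\frac1{s^T}\Big(\frac1Q-\frac1{Q'}\Big)
=\sum_R(c'_R-c_R)\,\frac{s^R}{s^T}\,\frac1{QQ'}.
\]
This is also the transform of the positive measure
$\sum_R(c'_R-c_R)\,m_R*P_Y*P_{Y'}$. Hence the inequality holds for almost all $a$,
and by right continuity for all $a$.\qed

The next lemma is a multivariate form of the classical independence of beta and gamma
variables.

\begin{lemma}\label{luk}
Let $X_{(\al)}$ and $X'_{(\al')}$ be independent, with kernel $K$, and let $Z$ be
their sum. For each $x$, the ratio $X_{(\al)}(x)/Z(x)$ has the beta distribution with
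parameters $(\al,\al')$ and is independent of the whole process $Z$.
\end{lemma}

\Proof We may take $T$ finite. Fix $s$ and let $e_x$ be the unit vector at $x$. By
(\ref{exp}), $D(s+ve_x)=D(s)(1+\kappa v)$ for some $\kappa=\kappa(s)>0$. Consider the
probability measure with density proportional to $e^{-\langle s,Z\rangle}$. Under it
the pair $(X_{(\al)}(x),X'_{(\al')}(x))$ has Laplace transform
$(1+\kappa v)^{-\al}(1+\kappa v')^{-\al'}$, so the ratio $B$ has the stated beta law,
whatever $s$ is. Thus
$E(f(B)e^{-\langle s,Z\rangle})=Ef(B)\,Ee^{-\langle s,Z\rangle}$ for all $s\ge0$ and
all bounded $f$.\qed

For a mean zero Gaussian process with variances at most $\sigma^2$ we use the
following standard facts \cite{BLM,book}. The maximum over a finite set has variance
at most $\sigma^2$. It falls below its mean by more than $y$ with probability at most
$e^{-y^2/2\sigma^2}$. The supremum is either infinite almost surely or has all
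moments. We also use the Sudakov--Fernique inequality.

\begin{lemma}\label{gauss}
Let $\zeta$ be a mean zero Gaussian process with $\limsup E\zeta^2(x)=0$, and let
$b=\lim_nE\sup_{T_n}\zeta$. Then $\limsup\zeta=b$ almost surely. If $\vec\zeta$
consists of two independent copies of $\zeta$, then almost surely
\[
\limsup\|z+\vec\zeta\,\|_2=\|z\|_2+b\qquad\mbox{for all }z\in\mathbb R^2 .
\]
\end{lemma}

\Proof The first statement follows from the variance bound. Apply it to
$\langle v,\vec\zeta\,\rangle$ for $v$ in a countable dense subset of the unit
circle. The second statement follows because, up to a factor arbitrarily close to
$1$, $\|\cdot\|_2$ is the maximum of finitely many of the forms
$\langle v,\cdot\rangle$.\qed

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{s3}

\noindent{\bf Proof of Theorem \ref{t1} }
It suffices to consider finite $T$. The vectors $\chi_{(1)}$ and $\chi_{(1)}/4$ are
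$1$-permanental, with kernels $\Ga$ and $\Ga/4$. By Lemma \ref{det},
$|(\Ga/4)_R|\le|K_R|\le|\Ga_R|$ for all $R$. Lemma \ref{comp} now gives (\ref{main})
for $k=1$.

If $W\ge0$ is independent of $Y$ and $Y'$, then conditioning on $W$ shows that the
conclusion of Lemma \ref{comp} passes to $Y+W$ and $Y'+W$. We obtain (\ref{main}) for
general $k$ by exchanging the $k$ summands one at a time.\qed

\noindent{\bf Proof of Theorem \ref{t2} }
Let $k=\lceil\al\rceil$. By (\ref{main}),
$E\sup X_{(\al)}\le E\sup\chi_{(k)}\le kE\sup\eta^2$, and
$E\sup X_{(1)}\ge\frac14E\sup\chi_{(1)}\ge\frac18E\sup\eta^2$. When $\al<1$, use
Lemma \ref{luk} with $\al'=1-\al$ on a finite set, and evaluate $X_{(\al)}$ at the
point where $Z$ is largest. This gives $E\sup X_{(\al)}\ge\al E\sup X_{(1)}$, and
(\ref{esup}) follows.

If $\eta$ is bounded almost surely, the right-hand side of (\ref{esup}) is finite.
Otherwise $\eta$ is unbounded almost surely, and by (\ref{main}) so is $X_{(1)}$. If
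$X_{(\al)}$ were bounded with positive probability, the same would be true of a sum
of $\lceil1/\al\rceil$ independent copies of it, and hence of $X_{(1)}$.\qed

\section{Proof of Theorem \ref{t3}}\label{s4}

We may assume that $T$ is finite and, by rescaling, that $a=1$. Thus
\begin{equation}
K(x,x)\le\de\le1,\qquad P(X_{(\al)}\le1)\ge\ep.\label{hyp}
\end{equation}
Let $F(b)=P(X_{(1)}\le b)$. The positive measure $|K_R|\,m_R*P_{X_{(1)}}$ has Laplace
transform
\begin{equation}
\frac{|K_R|s^R}{s^TD(s)}.\label{pr}
\end{equation}
By (\ref{exp}) these measures add up to Lebesgue measure on $[0,\ff)^T$. They
therefore have densities $p_R\ge0$, which we can choose so that $p_\emptyset=F$ and
$\sum_Rp_R=1$ on $[0,\ff)^T$. We set $p_R=0$ off this orthant.

For an integer $J$ let
\[
w=\sum_{1\le\#R\le J}p_R,\qquad v=\sum_R(\#R)\,p_R .
\]
Then
\begin{equation}
1-F\le w+v/J\qquad\mbox{on }[0,\ff)^T.\label{split}
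\end{equation}
We show that on average $v$ is bounded, and that $w$ becomes small once a little
noise is added to its argument. Let $Z_j$ be the sum of the first $j$ terms of a
sequence of independent copies of $X_{(1)}$, with $Z_0=0$.

\begin{lemma}\label{high}
Let $\la>1$ and $h=\al^{-1}\log(1/\ep)$. For almost all $b\ge1$,
\[
\int_1^\la v(\theta b)\,\frac{d\theta}{\theta}\le h .
\]
\end{lemma}

\Proof Let $\mu$ be the L\'evy measure of $X_{(1)}$. There is no drift, because
$\log D$ grows logarithmically. Hence
$\log D(s)=\int(1-e^{-\langle s,\ell\rangle})\,\mu(d\ell)$, and $X_{(\al)}$ is the sum
of the points of a Poisson process with intensity $\al\mu$. It follows from
(\ref{hyp}) that $\ep\le\exp(-\al\mu(\ell\not\le1))$, that is,
$\mu(\ell\not\le1)\le h$.

Let $\dot D(s)=\sum_R(\#R)|K_R|s^R$. By (\ref{pr}) the function
$b\mapsto v(\theta b)$ has Laplace transform $(\dot D/D)(s/\theta)/s^T$. Therefore
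the integral in the lemma has transform
\[
\frac{\log D(s)-\log D(s/\la)}{s^T}
=\int\frac{e^{-\langle s,\ell\rangle/\la}-e^{-\langle s,\ell\rangle}}{s^T}\,\mu(d\ell).
\]
This is the transform of $b\mapsto\mu(\ell\le\la b,\ \ell\not\le b)$, which is at most
$h$ when $b\ge1$.\qed

\begin{lemma}\label{low}
Let $\rho>0$. For almost all $b$,
\[
\sum_{j\ge1}Ew(b-\rho Z_j)\le(\rho\wedge1)^{-J}.
\]
\end{lemma}

\Proof For almost all $b$,
\[
EF(b-\rho Z_{j-1})-EF(b-\rho Z_j)=\sum_{R\ne\emptyset}\rho^{\#R}Ep_R(b-\rho Z_j),
\]
because both sides have Laplace transform
$(D(\rho s)-1)/(s^TD(s)D(\rho s)^j)$. The right-hand side is at least
$(\rho\wedge1)^JEw(b-\rho Z_j)$, and the sum over $j$ of the left-hand side is at
most $1$.\qed

\begin{lemma}\label{noise}
Let $N=\lfloor1/\de\rfloor$. There is a $C_1\ge1$, depending only on $\al$ and $\ep$,
such that $P(Z_N\le C_1)\ge1/2$.
\end{lemma}

\Proof Let $k=\lceil1/\al\rceil$. By (\ref{hyp}), $P(X_{(1)}\le k)\ge\ep^k$. The
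second inequality in (\ref{main}) gives $P(\sup\eta\le(8k)^{1/2})\ge\ep^k$. Since
$E\eta^2(x)\le1$, Gaussian concentration shows that
\[
E\sup\eta\le C:=(8k)^{1/2}+(2k\log(1/\ep))^{1/2}.
\]
We now use Chevet's argument. Let $\vec\eta=(\eta_1,\ldots,\eta_{2N})$ and let $g$ be
an independent standard normal vector in $\mathbb R^{2N}$. For $x\in T$ and unit
vectors $e$, the increments of $\langle\vec\eta(x),e\rangle$ are dominated in $L^2$
by those of $\sqrt2(\eta(x)+\de^{1/2}\langle g,e\rangle)$. The Sudakov--Fernique
inequality gives
\[
E\sup\chi_{(N)}^{1/2}\le C+(2N\de)^{1/2}\le C+\sqrt2 .
\]
Take $C_1=4(C+\sqrt2)^2$, and apply Markov's inequality and the first inequality in
(\ref{main}).\qed

\noindent{\bf Proof of Theorem \ref{t3} }
Let $\la=(1+\ep)^{1/4}$ and $r=(\la-1)/C_1\le1$. Let $b$, $\theta$ and $j$ be
independent of each other and of $(Z_i)_{i\ge0}$. We take $b$ uniform on
$[\la,\la^2]^T$, $j$ uniform on $\{1,\ldots,N\}$, and $\theta$ with density
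$1/(\theta\log\la)$ on $[1,\la]$. Set
\[
\xi=\theta(b-rZ_j).
\]
On the event $\Omega_0=\{Z_N\le C_1\}$ we have $b-rZ_j\ge1$ and $\xi\le\la^3$.

Condition on $j$ and $(Z_i)_{i\ge0}$, and use Lemma \ref{high}. Since $b$ has a
density, $E(v(\xi);\Omega_0)\le h/\log\la$. Next condition on $\theta$ and use Lemma
\ref{low} with $\rho=\theta r$. This gives $Ew(\xi)\le1/(r^JN)$. It now follows from
(\ref{split}) and Lemma \ref{noise} that
\begin{equation}
\frac12P(X_{(1)}\not\le\la^3)\le E(1-F(\xi);\Omega_0)
\le\frac1{r^JN}+\frac h{J\log\la}.\label{fin}
\end{equation}
The numbers $r$, $h$ and $\la$ depend only on $\al$ and $\ep$. By choosing first $J$
large and then $\de$ small, we can make the right-hand side of (\ref{fin}) as small
as we wish. This proves the theorem for $\al'\le1$.

When $\al'>1$, write $X_{(\al')}=X_{(1)}+X'_{(\al'-1)}$, and apply Lemma \ref{luk} at
the first point at which $X_{(\al')}$ exceeds $\la^4$. We get
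\[
(1-1/\la)^{\al'-1}P(X_{(\al')}\not\le\la^4)\le P(X_{(1)}\not\le\la^3).
\]
Since $\la^4=1+\ep$, the proof is complete.\qed

\section{Proofs of Theorems \ref{t4} and \ref{t5}}\label{s5}

The next lemma includes an additive term, which is needed in Section \ref{s6}.

\begin{lemma}\label{zo}
Suppose that $\limsup K(x,x)=0$. For each $\ell:T\to[0,\ff)$ there is a constant
$y(\ell)\in[0,\ff]$ such that for all $\al>0$, $\limsup(X_{(\al)}+\ell)=y(\ell)$
almost surely.
\end{lemma}

\Proof Suppose that $P(\limsup(X_{(\al)}+\ell)<y)>0$ for some $y<\ff$. Then there are
$y'<y$ and $n_0$ such that
\[
p:=P(X_{(\al)}+\ell\le y'\mbox{ on }T_{n_0})>0 .
\]
On $T_{n_0}$ the function $a=y-\ell$ lies between $y-y'$ and $y$. Let $\al'>0$ and
$0<\ep<p$. For large $n$, Theorem \ref{t3} applies on $T_n$ and gives
\[
P(X_{(\al')}+\ell\le(1+\ep)y\mbox{ on }T_n)\ge1-\ep .
\]
Hence $\limsup(X_{(\al')}+\ell)\le y$ almost surely. Thus the essential supremum of
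the upper limit for $\al'$ is at most its essential infimum for $\al$. Since $\al$
and $\al'$ are arbitrary, the lemma follows.\qed

\noindent{\bf Proof of Theorem \ref{t4} }
Rescale so that $a=1$ and use Lemma \ref{zo} with $\ell=0$. By Lemma \ref{gauss},
$\limsup\chi_{(1)}=\limsup\eta^2/2=c_\eta$ almost surely. The bounds on $c(K,a)$
follow from (\ref{main}) applied on $T_n$.\qed

\noindent{\bf Proof of Theorem \ref{t5} }
Fix $\la>1$ and the corresponding $C$, which we may take to be at least $1$. Let $Y$
be $\la$ times the sum of $G$ independent $1$-permanental processes with kernel $K'$,
where $G$ is an independent geometric variable on $\{1,2,\ldots\}$ with mean $C$.
Since $Ez^G=1/(1+C(z^{-1}-1))$, the Laplace transform of $Y$ on a finite set is the
reciprocal of
\[
1+C\sum_{R\ne\emptyset}\la^{\#R}|K'_R|s^R .
\]
By Lemma \ref{comp}, $\sup_{T_n}X_{(1)}/a$ is stochastically smaller than
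$\sup_{T_n}Y/a$. Theorem \ref{t4}, applied conditionally on $G$, shows that
$\limsup Y/a=\la c(K',a)$ almost surely. Hence $c(K,a)\le\la c(K',a)$, and we let
$\la\downarrow1$.

For the second statement let $e=u_R^{-1}\mathbf 1\ge0$. Then
$u(x,x)e(x)\le(u_Re)(x)=1$, and
\[
1\le\frac{|K_R|}{|u_R|}=1+\sum_{x\in R}f(x)e(x)\le1+C_0\,\#R .
\]
The first statement now applies in both directions.\qed

\section{Proof of Theorem \ref{t6}}\label{s6}

By (\ref{cont}), $K(x,x)\to K(o,o)$ and $K(x,o)K(o,x)\to K(o,o)^2$, uniformly on $T_n$
as $n\to\ff$. We discard finitely many of the $T_n$ and take $T=T_1\cup\{o\}$, with
$K(x,o)K(o,x)>0$ on $T$. By homogeneity we may assume that $K(o,o)=1$.

Now rescale $K$ to $K(x,y)/(K(x,o)K(o,y))$. This multiplies $X_{(\al)}$ and $\eta$ by
functions that equal $1$ at $o$ and tend to $1$, so it changes neither the limits nor
$\bb$. It also preserves symmetry. We may therefore assume that
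\[
K=1+K^o,\qquad K^o(o,\cdot)=K^o(\cdot,o)=0,\qquad\limsup K^o(x,x)=0 .
\]
Let $\ga_\al$ denote a gamma variable with shape $\al$ and scale $1$.

\begin{lemma}\label{sub}
$K^o$ is a potential kernel on $T_1$, and $c+K^o$ is a potential kernel on $T$ for
all $c>0$. There is a process $\{L_t,t\ge0\}$ in $[0,\ff)^T$, with stationary
independent non-negative increments and $L_t(o)=t$, such that for all $\al,c>0$,
\begin{equation}
X^o_{(\al)}+L_{c\ga_\al}\label{dec}
\end{equation}
is $\al$-permanental with kernel $c+K^o$. Here $X^o_{(\al)}$ is $\al$-permanental
with kernel $K^o$, and $X^o_{(\al)}$, $L$ and $\ga_\al$ are independent.
\end{lemma}

\Proof Let $R\subset T_1$ be finite and let $A$ be the inverse of $K_{R\cup\{o\}}$.
Since row $o$ and column $o$ of $K$ consist of ones,
\begin{equation}
A\mathbf 1=A^T\mathbf 1=e_o.\label{sums}
\end{equation}
The matrix $K^o_R$ is a Schur complement of $K_{R\cup\{o\}}$, so it equals
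$A_R^{-1}$. The inverse of $c+K^o$ on $R\cup\{o\}$ is $A+(1/c-1)e_oe_o^T$. This gives
the first sentence of the lemma. Schur's determinant formula gives
\begin{equation}
|I+(c+K^o)S|=|I+K^o_RS_R|\,(1+c\psi(s)),\label{fac}
\end{equation}
where
\begin{equation}
\psi(s)=s_o+A(o,o)-1-\sum_{x,y\in R}A(o,x)(A_R+S_R)^{-1}(x,y)A(y,o)\label{psi}
\end{equation}
and $\psi(0)=0$.

Expand $(A_R+S_R)^{-1}$ in a Neumann series about its diagonal. The sum in
(\ref{psi}) becomes a positive combination of products of the functions
$(A(x,x)+s_x)^{-1}$, so it is the Laplace transform of a finite measure $\nu$. Hence
$\psi(s)=s_o+\int(1-e^{-\langle s,\ell\rangle})\,\nu(d\ell)$. This is the Laplace
exponent of a process that has unit drift at $o$ and is compound Poisson on $R$. By
(\ref{fac}) these processes are consistent as $R$ varies, and they define $L$.
Finally, $L_{c\ga_\al}$ has Laplace transform $(1+c\psi)^{-\al}$.\qed

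\noindent{\bf Proof of (\ref{prof}) }
Let $y(\ell)$ be given by Lemma \ref{zo} for the kernel $K^o$. It is monotone in
$\ell$, and it is measurable by Fubini's theorem. For fixed $\ell$ we also have
$\liminf(X^o_{(\al)}+\ell)=\liminf\ell$ almost surely. Indeed, we can choose
$x_n\in T_n$ with $\ell(x_n)\to\liminf\ell$, and $X^o_{(\al)}(x_n)\to0$ in
probability. Set
\[
Y^+_t=y(L_t),\qquad Y^-_t=\liminf L_t .
\]
These processes are non-decreasing in $t$, and the upper and lower limits of
(\ref{dec}) are almost surely $Y^\pm_{c\ga_\al}$.

For all $t>0$ outside a countable set, $Y^\pm$ are almost surely continuous at $t$.
It suffices to show that $Y^\pm_t$ are almost surely constant for such $t$. We then
call these constants $\Phi_\pm(t)$, extend them monotonically, and take $c=1$ to
obtain (\ref{prof}).

Fix such a $t$ and an integer $k>t\vee1$. Let $c=t/k$ and $\tau_k=t\ga_k/k$. As
$k\to\ff$,
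\begin{equation}
Y^\pm_{\tau_k}\to Y^\pm_t\quad\mbox{in probability in }[0,\ff].\label{conv}
\end{equation}
Let $Z=X^1+\cdots+X^k$ be a sum of independent $1$-permanental processes with kernel
$c+K^o$. Then $\limsup Z$ has the law of $Y^+_{\tau_k}$, and $\liminf Z$ has the law
of $Y^-_{\tau_k}$. We use the Efron--Stein inequality \cite{BLM}, in the form
$\Var M\le\sum_iE(M-M_i)^2$, where $M_i$ does not depend on $X^i$. Let
$R\subset T_n$ be finite.

First take $M=\min_RZ$ and $M_i=\min_R(Z-X^i)$. Let $M_i$ be attained at $x_i$. Then
$0\le M-M_i\le X^i(x_i)$, and $x_i$ is independent of $X^i$. Therefore
$\Var M\le2k\sup_{T_n}(c+K^o(x,x))^2$. Let $R\uparrow T_n$ and then $n\to\ff$. By
Fatou's lemma, $\Var Y^-_{\tau_k}\le2t^2/k$. It follows from (\ref{conv}) that
$Y^-_t$ is constant.

Now consider the upper limit. If $\bb=\ff$, Theorem \ref{t2} shows that $X_{(\al)}$
is almost surely unbounded on each $T_n$. In this case the assertions about $\Phi_+$
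hold with $\Phi_+=\ff$. We assume from now on that $\bb<\ff$. Then $\eta$ is bounded
on $T_n$ for large $n$. Since $c\le1$, (\ref{dec}) and Theorem \ref{t1} show that
$\sup_{T_n}Z$ is square integrable.

Take $M=\max_RZ$ and $M_i=\max_R(Z-X^i)$. Let $M$ be attained at $x^*$, which is a
function of $Z$. Then $0\le M-M_i\le X^i(x^*)$. By Lemma \ref{luk},
\[
E\big(X^i(x^*)^2\,\big|\,Z\big)=\frac{2M^2}{k(k+1)} .
\]
Hence $\Var M\le2EM^2/(k+1)$, or equivalently $\Var M\le2(EM)^2/(k-1)$. By dominated
convergence the same inequality holds for $Y^+_{\tau_k}$. Along a subsequence
$EY^+_{\tau_k}$ converges in $[0,\ff]$, and $Y^+_{\tau_k}$ then converges in
probability to the same constant. By (\ref{conv}), $Y^+_t$ is constant.\qed

\noindent{\bf Proof of (\ref{bds}) }
By Lemma \ref{gauss},
$\limsup\chi_{(1)}^{1/2}=\chi_{(1)}^{1/2}(o)+(2\bb)^{1/2}$. Theorem \ref{t1}
therefore shows that $\Phi_+(\ga_1)$ is stochastically smaller than
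$(\ga_1^{1/2}+(2\bb)^{1/2})^2$. Both are non-decreasing functions of $\ga_1$, and the
second is continuous. Comparing quantiles gives the upper bound.

For the lower bound let $\bar K=(K+K^T)/2$. By (\ref{sums}), $\bar A=(A+A^T)/2$ is
diagonally dominant, and hence positive semidefinite. So is $\bar K$, which equals
$K\bar AK^T$ on $R\cup\{o\}$. Let $\bar\eta$ be a mean zero Gaussian process with
covariance $\bar K$.

The Ostrowski--Taussky inequality states that $|\bar K_R|\le|K_R|$. (If $\bar K_R$ is
nonsingular, then $|K_R|/|\bar K_R|=|I+B|$ with $B$ skew-symmetric.) We can therefore
apply Lemma \ref{comp} and argue as above to get
\begin{equation}
\Phi_+(t)\ge(t^{1/2}+\bar b/\sqrt2)^2,\qquad
\bar b=\lim_nE\sup_{T_n}\bar\eta,\label{lb}
\end{equation}
with equality when $K=\bar K$.

It remains to identify $\bar b$. The process $\zeta(x)=K(x,x)^{1/2}\eta(x)$ has
covariance $K(x,y)K(y,x)$ and the same upper limit as $\eta$. By Lemma \ref{gauss},
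$\lim_nE\sup_{T_n}\zeta=2\bb^{1/2}$. Writing $K_{xy}$ for $K(x,y)$, we have
\begin{align*}
E(\zeta(x)-\zeta(y))^2={}&K_{xx}(K_{xx}-K_{xy})+K_{xy}(K_{xx}-K_{yx})\\
&+K_{yy}(K_{yy}-K_{xy})+K_{xy}(K_{yy}-K_{yx}).
\end{align*}
The four differences are non-negative by (\ref{maxp}), and their sum is
$2E(\bar\eta(x)-\bar\eta(y))^2$. Their coefficients tend to $1$ uniformly on $T_n$.
The Sudakov--Fernique inequality, used in both directions, gives
\begin{equation}
\sqrt2\,\bar b=2\bb^{1/2}.\label{bb}
\end{equation}
Substituting this in (\ref{lb}) completes the proof.\qed

\section{Proof of Lemma \ref{det}}\label{s7}

We take $T=R$, $n=\#R$ and $A=K^{-1}$, and write matrix entries with subscripts.

\medskip\noindent{\bf The lower bound }
This is an inequality of Oppenheim type; see \cite{Chen} for related results. Write
$A=\Delta-B$, where $\Delta$ is the diagonal part of $A$ and $B\ge0$. For $s$ near
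$0$ let $z_x=\log(A_{xx}+s_x)$. Then
\[
-\log|A+S|=-\sum_xz_x+\sum_{m\ge1}\frac1m\tr\big((\Delta+S)^{-1}B\big)^m .
\]
Each trace is a positive combination of exponentials of linear functions of $z$.
Hence $-\log|A+S|$ is convex in $z$. Its Hessian in $z$ at $s=0$ has entries
\[
A_{xx}A_{yy}K_{xy}K_{yx}-\de_{x,y}A_{xx}K_{xx}.
\]
It follows that $\Ga-\Delta^{-1}$ is positive semidefinite. (This can also be read
off from the gamma representation in \cite{MRnec}.) Consequently $\Ga$ is positive
definite, and for any $x$,
\[
\frac{|\Ga|}{|\Ga_{T\setminus\{x\}}|}=\min_{v:\,v_x=1}\langle v,\Ga v\rangle
\ge\frac1{A_{xx}}=\frac{|K|}{|K_{T\setminus\{x\}}|}.
\]
Induction on $n$ gives $|\Ga|\ge|K|$.

\medskip\noindent{\bf The upper bound }
We expand $|A|$ as a sum over spanning forests and bound $|\Ga|$ separately along
each forest.

Rescaling does not change $|\Ga|/|K|$. Let $g=K\mathbf 1$ and $h=K^T\mathbf 1$. The
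matrix with entries $h_xA_{xy}g_y$ has row sums $h_x$ and column sums $g_y$. We may
therefore assume that the row sums $\kappa_x$ and the column sums $\kappa'_x$ of $A$
are positive. For $x\ne y$ set
\[
q_{xy}=-A_{xy},\qquad d_{xy}=K_{xx}+K_{yy}-K_{xy}-K_{yx}.
\]

Let $\rho=K_{xy}K_{yx}/(K_{xx}K_{yy})$ be the correlation of $\eta(x)$ and $\eta(y)$.
By (\ref{maxp}),
\[
d_{xy}-K_{xx}(1-\rho)=\frac{(K_{yy}-K_{xy})(K_{yy}-K_{yx})}{K_{yy}}\ge0 .
\]
Hence
\begin{equation}
\Var(\eta(x)\,|\,\eta(y))=K_{xx}(1-\rho^2)\le2d_{xy}.\label{cv}
\end{equation}

Next we show that
\begin{equation}
\sum_x(\kappa_x+\kappa'_x)K_{xx}+\sum_{x\ne y}q_{xy}d_{xy}\le2n.\label{fos}
\end{equation}
For symmetric $A$ this is an equality, Foster's theorem. The general case reflects
the known fact that symmetrization increases commute times; see \cite{DS}. To prove
(\ref{fos}) note that $\bar A=(A+A^T)/2$ is strictly diagonally dominant, and hence
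positive definite. The left-hand side of (\ref{fos}) equals
\[
\sum_{x,y}A_{xy}(K_{xy}+K_{yx})=2\tr(\bar AK)=2\tr(I+W)^{-1},
\]
where $W=\bar A^{-1/2}(A-\bar A)\bar A^{-1/2}$. Since $W$ is skew-symmetric, the
eigenvalues of $(I+W)^{-1}$ have real part at most $1$. This gives (\ref{fos}).

Adjoin a point $*$ to $T$, and set $q_{x*}=\kappa_x$, $c_{x*}=K_{xx}$ and
$c_{xy}=2d_{xy}$. The directed matrix tree theorem \cite{Ch} states that
\[
|A|=\sum_\phi\prod_{x\in T}q_{x\phi(x)},
\]
where the sum is over the maps $\phi:T\to T\cup\{*\}$ whose iterates take every point
to $*$. Given such a $\phi$, order $T$ so that $\phi(x)$ precedes $x$ whenever
$\phi(x)\ne*$. The determinant $|\Ga|$ is the product of the variances of the
$\eta(x)$, each conditioned on its predecessors. By (\ref{cv}),
$|\Ga|\le\prod_xc_{x\phi(x)}$. Therefore
\[
|A||\Ga|\le\sum_\phi\prod_xq_{x\phi(x)}c_{x\phi(x)}
\le\prod_x\Big(\kappa_xK_{xx}+2\sum_{y\ne x}q_{xy}d_{xy}\Big).
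\]
By (\ref{fos}) the $n$ factors on the right have sum at most $4n$, so their product
is at most $4^n$.\qed

\section{The kernel $V$ and Kolmogorov's example}\label{s8}

In Kolmogorov's example, described in \cite[Section 7]{MRK}, the chain jumps from the
instantaneous state $0$ to a state $1/j$, and from there straight back to $0$. The
chain behind $V$ returns by way of $1/(j+1),1/(j+2),\ldots$. Neighboring states are
then visited almost equally often, and the discontinuity comes from the holding times
alone.

\medskip\noindent{\bf Proof of Theorem \ref{t7} }
Continuity is clear, since $\la_j\to0$. We write $j$ for the state $1/j$, and let
$R=\{2,\ldots,n\}$ and $K^o=V-1$. The only non-zero entries of $(K^o_R)^{-1}$ are
$1/\la_j$ at $(j,j)$ and $-1/\la_j$ at $(j,j+1)$. Its row sums are $0$, except for
the last, which is $1/\la_n$. Its column sums are
\[
r_j=1/\la_j-1/\la_{j-1}>0,\qquad\mbox{with }1/\la_1:=0 .
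\]
The inverse of $V_{R\cup\{0\}}$ is obtained by bordering $(K^o_R)^{-1}$, and the
off-diagonal entries of the border are the negatives of these sums
\cite[Lemma 8.1]{MRK}. It is therefore an $M$-matrix, and $V$ is a potential kernel.

Formula (\ref{psi}) becomes
\[
\psi(s)=s_0+\sum_{i=2}^nr_i\Big(1-\prod_{j=i}^n\frac1{1+\la_js_j}\Big),
\]
and $|I+K^o_RS_R|=\prod_j(1+\la_js_j)$. Lemma \ref{sub} now gives the following
description of $X_{(\al)}$, conditioned on $X_{(\al)}(0)=t$. Let $N_j$ be a Poisson
process of rate $1$, evaluated at time $t/\la_j$. Given $(N_j)$, the variables
$X_{(\al)}(1/j)/\la_j$ are independent and gamma distributed, with shapes $\al+N_j$.

By the strong law of large numbers, $\la_j(\al+N_j)\to t$ almost surely. Fix a
sequence $(N_j)$ for which this holds, and let $I(y)=y-t-t\log(y/t)$. By Cram\'er's
theorem for exponential variables, the conditional probability of
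$\{X_{(\al)}(1/j)>y\}$ for $y>t$, and of $\{X_{(\al)}(1/j)<y\}$ for $0<y<t$, is
\[
\exp\Big(-\frac{I(y)+o(1)}{\la_j}\Big)=j^{-I(y)/(2\bb)+o(1)}.
\]
The two Borel--Cantelli lemmas give (\ref{gam}).

Finally, the process $\bar\eta$ of Section \ref{s6} has covariance
$1+(\la_{i\vee j}+\la_j\de_{i,j})/2$. We can therefore write
\[
\bar\eta(1/j)-\bar\eta(0)=B(\la_j/2)+(\la_j/2)^{1/2}g_j,
\]
where $B$ is a Brownian motion and the $g_j$ are independent standard normal
variables. Hence $\bar b=(2\bb)^{1/2}$, and (\ref{bb}) shows that (\ref{beta}) holds
with the given $\bb$.\qed

\begin{remark}{\rm
Two quantitative questions remain open. For a symmetric kernel, $\limsup X_{(1)}$ and
$\limsup\chi_{(1)}$ are given by the two sides of (\ref{bds}). Letting $\bb\to\ff$
shows that the constant $4$ in (\ref{main}) cannot be replaced by one less than $2$.
We do not know whether $2$ suffices. Also, for symmetric kernels the fluctuations of
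$\sup X_{(1)}^{1/2}$ are at most of order $\sup_xK(x,x)^{1/2}$. Theorem \ref{t3} does
not give this rate for general kernels.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{BP} A. Berman and R. J. Plemmons, \emph{Nonnegative Matrices in the
Mathematical Sciences}, SIAM, 1994.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration
Inequalities}, Oxford University Press, 2013.

\bibitem{Ch} S. Chaiken, A combinatorial proof of the all minors matrix tree theorem,
\emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 319--329.

\bibitem{Chen} S. Chen, Inequalities for $M$-matrices and inverse $M$-matrices,
\emph{Linear Algebra Appl.} 426 (2007), 610--618.

\bibitem{DA} Q. Ding and V. Anantharam, The density formula approach for
non-reversible isomorphism theorems, with applications, arXiv:2503.12859.

\bibitem{DS} P. G. Doyle and J. Steiner, Commuting time geometry of ergodic Markov
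chains, arXiv:1107.2612.

\bibitem{E} N. Eisenbaum, Inequalities for permanental processes, \emph{Electron. J.
Probab.} 18 (2013), no. 99.

\bibitem{EK} N. Eisenbaum and H. Kaspi, On permanental processes, \emph{Stochastic
Process. Appl.} 119 (2009), 1401--1415.

\bibitem{FR} P. J. Fitzsimmons and J. Rosen, Markovian loop soups: permanental
processes and isomorphism theorems, arXiv:1211.5163.

\bibitem{IN} K. It\^o and M. Nisio, On the oscillation functions of Gaussian
processes, \emph{Math. Scand.} 22 (1968), 209--223.

\bibitem{book} M. B. Marcus and J. Rosen, \emph{Markov Processes, Gaussian Processes,
and Local Times}, Cambridge University Press, 2006.

\bibitem{MRsuf} M. B. Marcus and J. Rosen, A sufficient condition for the continuity
of permanental processes with applications to local times of Markov processes,
\emph{Ann. Probab.} 41 (2013), 671--698.

\bibitem{MRnec} M. B. Marcus and J. Rosen, Conditions for permanental processes to be
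unbounded, \emph{Ann. Probab.} 45 (2017), 2059--2086.

\bibitem{MRsp} M. B. Marcus and J. Rosen, Sample path properties of permanental
processes, \emph{Electron. J. Probab.} 23 (2018), no. 58.

\bibitem{MRK} M. B. Marcus and J. Rosen, Permanental sequences related to a Markov
chain example of Kolmogorov, arXiv:1912.00285.

\bibitem{MRzero} M. B. Marcus and J. Rosen, Local moduli of continuity for
permanental processes that are zero at zero, arXiv:2402.07074.

\bibitem{R1} T. Royen, A simple proof of the Gaussian correlation conjecture extended
to some multivariate gamma distributions, \emph{Far East J. Theor. Stat.} 48 (2014),
139--145.

\bibitem{R2} T. Royen, Some probability inequalities for multivariate gamma and
normal distributions, arXiv:1507.00528.

\end{thebibliography}
\end{document}
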